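\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\HH{\mathbb H}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\TT{\mathbb T}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\g{\gamma}
\newcommand\de{\delta}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\Si{\Sigma}
\newcommand\eps{\epsilon}
\newcommand\vp{\varphi}
\newcommand\vt{\vartheta}
\newcommand\vs{\varsigma}
\newcommand\oo{\infty}
\newcommand\wt{\widetilde}
\newcommand\sA{\mathcal A}
\newcommand\sF{\mathcal F}
\newcommand\sH{\mathcal H}
\newcommand\sT{\mathcal T}
\newcommand\X{\mathsf X}
\newcommand\Y{\mathsf Y}
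\newcommand\bv{\mathsf b}
\newcommand\wv{\mathsf w}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\sech{sech}
\DeclareMathOperator\re{Re}

\title[Order parameter of the hexagonal polygon model]{Exact long-range order and critical decay\\ in the hexagonal polygon model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The hexagonal polygon model has three parameters $\al,\be,\g>0$, and its order parameter is a two-edge correlation function. We find the long-distance behaviour of this function for all parameter values and in all directions. It converges exponentially fast to an explicit non-zero limit throughout the supercritical region, and to zero in the subcritical region. On the critical surface it decays with exponent $\frac14$, and the amplitude is computed as a function of direction. This removes the geometric hypothesis and the exceptional set from a theorem of Grimmett and Li, and covers the surface that they exclude. Corresponding results follow for the 1-2 model. The proof rests on a Fredholm determinant formula, and uses no correlation inequality.
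\end{abstract}

\maketitle

\section{Introduction}

A configuration of the polygon model is a collection of disjoint cycles of the hexagonal lattice $\HH$, wrapped on a torus. Each edge used has weight $\al$, $\be$ or $\g$, according to its direction. The order parameter $M(e,f)$ is the relative weight, in the infinite-volume limit, of configurations having in addition a path between the edges $e$ and $f$.

Grimmett and Li \cite[Thm 2.5]{GL} found a surface that divides $(0,\oo)^3$ into a subcritical and a supercritical region. They assumed that $e$ and $f$ are NW edges on a common zigzag path of NW and horizontal edges. For such pairs they proved that $M(e,f)^2$ has a limit $\Lambda$ as $|e-f|\to\oo$, that $\Lambda=0$ in the subcritical region, and that $\Lambda>0$ in the supercritical region apart from a possible nowhere dense set. Their theorem does not evaluate $\Lambda$, and it applies neither to other directions nor to the critical surface.

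We treat here all pairs of edges and all parameters. The supercritical limit is given by an algebraic formula, it is independent of direction, and it never vanishes. On the critical surface, $M(e,f)$ is asymptotic to an explicit multiple of $\|e-f\|^{-1/4}$, for an explicit Euclidean norm.

When $\al,\be,\g<1$, the model is the high temperature expansion of an Ising ferromagnet, and a symmetry reduces to this the case in which exactly two parameters exceed $1$. For the ferromagnet, the spontaneous magnetization goes back to Naya \cite{Naya}; see also \cite[Chap.\ 11]{Bax}. Chelkak, Izyurov, and Mahfouf \cite{CIM} have proved that formula, and the critical asymptotics in all directions, for $Z$-invariant ferromagnets on isoradial graphs. Exponential decay in the subcritical region is accessible by the Kac--Ward bounds of Lis \cite{Lis}, as explained for the 1-2 model in \cite{GL12}. These cases are included in our theorem, but we claim no novelty for them.

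The new case is that of supercritical or critical parameters with
\begin{equation}\label{eq:frus}
(1-\al)(1-\be)(1-\g)<0 .
\end{equation}
It includes the loop $O(1)$ model with edge-weight greater than $1$, and the supercritical and critical 1-2 models. The polygons are then the domain walls of a \emph{frustrated} Ising model on the triangular lattice, the order parameter is a disorder correlation of that model, and the usual correlation inequalities fail. Spin correlations of the frustrated model along the lattice axes were studied by Stephenson \cite{Ste}, and its free energy was derived rigorously by Athanasopoulos and Ueltschi \cite{AU}. Its spectral curves have been classified by de Tili\`ere and Rey \cite{dTR}, who expect its critical points of positive temperature to behave like those of the ferromagnet. Our theorem confirms this for the two-point disorder correlation.

We start, as in \cite{GL}, from Pfaffians of a dimer model. The block Toeplitz determinants of \cite{GL} are tied to one direction. We use instead an operator on the unit circle in which the separation of the two points enters through a single scalar function. This operator can be factorized, and at criticality the factors are built from one convolution operator of norm $\frac12$, the same at every point of the critical surface. The transfer-matrix framework is that of Kaufman \cite{Kau} and Palmer \cite{Pal}, and other borrowed ideas are identified where they occur.

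The model and the main result, Theorem \ref{main}, are presented in Section \ref{sec:model}. Section \ref{sec:dimer} contains the application to the 1-2 model and the facts that we need about dimers. The theorem is proved in Section \ref{sec:proof}.

\section{The polygon model}\label{sec:model}

\subsection{Definition of the polygon model}

Embed $\HH$ in $\RR^2$ with edges of unit length, and colour its two classes of vertices black and white. Horizontal, NW and NE edges have types $a$, $b$, $c$, respectively. Let $\HH_n$ be the quotient of $\HH$ by $n$ times its lattice of periods. Fix non-zero reals $\eps_a,\eps_b,\eps_c$, and put
\[
(x_a,x_b,x_c)=(\al,\be,\g)=(\eps_a^2,\eps_b^2,\eps_c^2).
\]
An edge $g$ of type $s$ has weight $x_g=x_s$, and each of its halves has weight $\eps_g=\eps_s$. The weight of a set of edges or half-edges is the product of the weights of its members.

For a set $X$ of vertices, let $Z_{n,X}$ be the total weight of the edge-sets of $\HH_n$ that have odd degree exactly on $X$. The partition function is $Z_n=Z_{n,\varnothing}$. For distinct edges $e$, $f$, let $Z_{n,e\leftrightarrow f}$ be the total weight of the sets of half-edges that have odd degree at the midpoints of $e$ and $f$, and even degree at every other midpoint and every vertex. The order parameter of \cite{GL}, and its analogue for vertices, are
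\[
M_n(e,f)=\frac{Z_{n,e\leftrightarrow f}}{Z_n},\qquad G_n(u,v)=\frac{Z_{n,\{u,v\}}}{Z_n},
\]
with the convention that $G_n(u,u)=1$. Let $m_e=2\eps_e/(1+\eps_e^2)$. The next lemma is essentially contained in \cite[Sect.\ 4]{GL12} and \cite[Thm 2.3]{GL}.

\begin{lemma}\label{lem:vertex}
We have $M_n(e,f)=\frac14m_em_f\sum_{u\in e,\,v\in f}G_n(u,v)$. Furthermore, $G_n$ is unchanged when two of $\al,\be,\g$ are replaced by their reciprocals.
\end{lemma}

\begin{proof}
The quantity $Z_{n,X}$ is the mean of $\prod_{v\in X}\sigma_v\prod_{g=\langle y,y'\rangle}(1+x_g\sigma_y\sigma_{y'})$ over independent uniform signs $\sigma_v$. To obtain $Z_{n,e\leftrightarrow f}$, take $X=\varnothing$, replace the factor belonging to $e=\langle u,u'\rangle$ by
\[
\eps_e(\sigma_u+\sigma_{u'})=\tfrac12m_e(\sigma_u+\sigma_{u'})(1+x_e\sigma_u\sigma_{u'}),
\]
and do likewise for $f$. This proves the first claim. For the second, add modulo $2$ all edges of the two types concerned. This preserves the parity of each degree, and inverts the two parameters up to an overall factor.
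\end{proof}

\subsection{Main result}

Let
\begin{alignat*}{2}
U_0&=\al\be+\be\g+\g\al-1,\qquad& U_1&=1-\al\be+\be\g+\g\al,\\
U_2&=1+\al\be-\be\g+\g\al,& U_3&=1+\al\be+\be\g-\g\al,
\end{alignat*}
and
\[
\kappa=\frac{U_0U_1U_2U_3}{16\al^2\be^2\g^2}.
\]
The two products
\begin{equation}\label{eq:UU}
U_0U_1=\g^2(\al+\be)^2-(1-\al\be)^2,\qquad U_2U_3=(1+\al\be)^2-\g^2(\al-\be)^2
\end{equation}
have positive sum. Hence $\kappa>0$ if and only if
\[
\left|\frac{1-\al\be}{\al+\be}\right|<\g<\left|\frac{1+\al\be}{\al-\be}\right|,
\]
and this is the supercritical region of \cite{GL}. Similarly, the subcritical region is $\{\kappa<0\}$ and the critical surface is $\{\kappa=0\}$.

Each surface $\{U_j=0\}$ with $j\ge1$ is carried onto $\{U_0=0\}$ by inverting two parameters. When $U_0=0$, we may write
\begin{equation}\label{eq:angles}
x_s=\tan\tfrac12\vt_s,\qquad \vt_s>0,\qquad \vt_a+\vt_b+\vt_c=\pi .
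\end{equation}
The numbers $2x_s/(1+x_s^2)=\sin\vt_s$ are the sides of a triangle, and they are unaffected by inversion. Therefore, whenever $\kappa=0$, there is a unique Euclidean norm $\|\cdot\|$ on $\RR^2$ such that
\[
\text{the shortest periods of $\HH$ perpendicular to the $s$-edges have norm }\frac{2x_s}{1+x_s^2},
\]
for $s=a,b,c$. We write $e-f$ for the difference of the midpoints of $e$ and $f$, and $|\cdot|$ for the usual norm.

\begin{theorem}\label{main}
Let $\eps_a,\eps_b,\eps_c\ne0$, and let $e$, $f$ be any two distinct edges of $\HH$.
\begin{enumerate}
\item[(a)] The limit $M(e,f)=\lim_{n\to\oo}M_n(e,f)$ exists.
\item[(b)] \emph{Supercritical case.} If $\kappa>0$, then
\[
M(e,f)=m_em_f\,\kappa^{1/4}+O\bigl(\exp(-q|e-f|)\bigr).
\]
\item[(c)] \emph{Subcritical case.} If $\kappa<0$, then $M(e,f)=O\bigl(\exp(-q|e-f|)\bigr)$.
\item[(d)] \emph{Critical case.} If $\kappa=0$, then
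\[
M(e,f)=\frac{\sA\,m_em_f}{\|e-f\|^{1/4}}\Bigl(1+O\bigl(|e-f|^{-1}\bigr)\Bigr),
\]
where $\sA=2^{1/12}\exp(3\zeta'(-1))=0.6450\ldots$, with $\zeta$ the Riemann zeta function.
\end{enumerate}
The constant $q>0$ and the implied constants depend only on $\al,\be,\g$.
\end{theorem}

In particular, the function $\Lambda$ of \cite{GL} is given on the whole supercritical region by
\[
\Lambda(\al,\be,\g)=\frac{4\be\sqrt{U_0U_1U_2U_3}}{\al\g(1+\be)^4}>0 .
\]

\begin{remark}[Frustration]
On the surface $U_0=0$, condition \eqref{eq:frus} says that the triangle \eqref{eq:angles} is obtuse. Its circumcentre then lies outside it, and the theory of \cite{CIM} does not apply. If $\al=\be=\g=x>1$, then $\kappa-1=(x^2-1)^3(3x^2+1)/(16x^6)>0$. The two-vertex function, whose limit is $\kappa^{1/4}$, is in this case not a correlation of $\pm1$-valued random variables.
\end{remark}

By Lemma \ref{lem:vertex}, it is enough to prove the theorem for $G_n(u,v)$, with the factor $m_em_f$ omitted. We may also assume, and do so in Sections \ref{ssec:sc} and \ref{sec:proof}, that
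\begin{equation}\label{eq:standing}
\text{either}\quad\kappa\ne0\quad\text{or}\quad U_0=0 .
\end{equation}

\section{The 1-2 and dimer models}\label{sec:dimer}

\subsection{Two-edge correlation in the 1-2 model}

In the 1-2 model with parameters $a,b,c>0$, each edge of $\HH_n$ has a state $\sigma_e=\pm1$, and the three states at a vertex may not all agree. A vertex has weight $a$, $b$ or $c$ according to the type of the edge that disagrees with the other two. Let $r=a+b+c$. By \cite[Lemma 3.2]{GL}, $\langle\sigma_e\sigma_f\rangle_n=M_n(e,f)$ when
\begin{equation}\label{eq:12}
\eps_b\eps_c=\frac{2a}r-1,\qquad \eps_c\eps_a=\frac{2b}r-1,\qquad \eps_a\eps_b=\frac{2c}r-1 .
\end{equation}
Long-range order is proved in \cite[Thm 3.1(c)]{GL12} along zigzag paths and for almost every supercritical parameter, and the possibility of further critical surfaces is left open there. Both restrictions may now be dropped. By symmetry, we take $a$ to be the largest parameter.

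\begin{corollary}
Let $\sqrt a\ge\sqrt b+\sqrt c$. The limit of $\langle\sigma_e\sigma_f\rangle_n$ satisfies Theorem \ref{main}(b) if the inequality is strict, and Theorem \ref{main}(d) otherwise. Here the $\eps_s$ are given by \eqref{eq:12}, and
\[
\kappa=\frac{\bigl((a-b-c)^2-4bc\bigr)(r^2-4ab)(r^2-4bc)(r^2-4ca)}{r^2(r-2a)^2(r-2b)^2(r-2c)^2}.
\]
\end{corollary}

\begin{proof}
Since $a>b+c$, the right sides in \eqref{eq:12} have positive product, so that there is a real solution. The numbers $\frac12r^2U_j$ are the four factors in the above numerator. The last three are positive, and the first has the sign of $\sqrt a-\sqrt b-\sqrt c$.
\end{proof}

\subsection{The polygon model as a dimer model}

In this subsection each edge $g$ of $\HH_n$ may have its own weight $x_g>0$. Put
\[
C_g=\tfrac12(x_g^{-1}+x_g),\qquad S_g=\tfrac12(x_g^{-1}-x_g),
\]
so that $C_g^2-S_g^2=1$. A \emph{corner} of $\HH$ is a vertex together with an incident face. It has the colour of the vertex, and the type of that edge at the vertex which does not border the face. We define a matrix $D$ with rows indexed by white corners and columns by black corners. If two corners lie at opposite ends of an edge $g$, in faces bordered by $g$, their entry is $C_g$ when the faces coincide and $S_g$ when they differ. All other entries are $0$. For $\de\in\{+,-\}^2$, let $D^\de$ be the restriction of $D$ to functions that acquire the signs $\de_1,\de_2$ under the two basic periods of $\HH_n$.

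The following is a form of Dub\'edat's bosonization identity \cite{Dub}.

\begin{proposition}\label{prop:pf}
There are polynomials $Z^\de(x)$, each obtained from $Z_n(x)$ by changing the signs of some of its monomials, such that
\[
Z_n(x)=\frac12\sum_\de Z^\de(x),\qquad Z^\de(x)^2=\pm2^{n^2}\Bigl(\prod_gx_g\Bigr)\det D^\de ,
\]
where the sign does not depend on $x$. In particular, $|Z^\de(x)|\le Z_n(x)$.
\end{proposition}

\begin{proof}
Replace each vertex by a triangle with edge-weights $1$, and give the original edge $g$ weight $x_g^{-1}$. Polygon configurations correspond bijectively to dimer configurations of this Fisher graph, with a dimer on $g$ exactly when no polygon uses $g$. We take the clockwise-odd orientation of \cite[Sect.\ 3.5]{GL}. Let $\xi_s$ and $\xi'_s$ be variables on the triangles at the black and white ends of an $a$-edge $g$. The rows of the Kasteleyn matrix $K$ at the ends of $g$ are the linear forms
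\[
r_1=\xi_c-\xi_b-x_g^{-1}\xi_a',\qquad r_2=x_g^{-1}\xi_a+\xi_c'-\xi_b',
\]
and the other rows are found by permuting $a,b,c$ cyclically. By Kasteleyn's theorem for the torus \cite{Kast,Tes}, the dimer partition function is $\frac12\sum_\de\pm\operatorname{Pf}K^\de$, with signs independent of the weights. The first identity follows with $Z^\de=\pm(\prod_gx_g)\operatorname{Pf}K^\de$.

On each triangle, introduce corner variables by $\xi_a=\chi_b+\chi_c$ and its cyclic permutations. This substitution has determinant $2$. Replace $r_1,r_2$ by
\[
\tfrac12(r_2-x_gr_1)=\chi_b'+S_g\chi_b+C_g\chi_c,\qquad
\tfrac12(r_2+x_gr_1)=-\chi_c'+C_g\chi_b+S_g\chi_c,
\]
an operation with determinant $-\frac12x_g$. Each white variable now occurs in two rows, with opposite unit coefficients, and the sum of these rows is the corresponding row of $D$. Since $\HH_n$ has $2n^2$ vertices and $3n^2$ edges, $\det K^\de=\pm2^{n^2}(\prod_gx_g^{-1})\det D^\de$.
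\end{proof}

\subsection{The spectral curve}\label{ssec:sc}

We return to the weights $\al,\be,\g$. Label the black and white vertices as $\bv_{j,k}$ and $\wv_{j,k}$, in such a way that $\wv_{j,k}$ is joined to $\bv_{j,k}$, $\bv_{j+1,k}$, $\bv_{j,k+1}$ by edges of types $a,b,c$, respectively. Write $z$ and $w$ for the shifts $j\mapsto j+1$ and $k\mapsto k+1$. With corners in the order $a,b,c$, the symbol of $D$ is
\begin{equation}\label{eq:D}
D(z,w)=\begin{pmatrix}zS_b+wS_c&wC_c&zC_b\\ wC_c&S_a+wS_c&C_a\\ zC_b&C_a&S_a+zS_b\end{pmatrix}.
\end{equation}
Let $P(z,w)=\det D(z,w)/(zw)$. On expanding,
\[
P=2(C_aC_bC_c+S_aS_bS_c)-S_c\Bigl(z+\frac1z\Bigr)-S_b\Bigl(w+\frac1w\Bigr)-S_a\Bigl(\frac zw+\frac wz\Bigr),
\]
and $2\al\be\g P$ is the characteristic polynomial of \cite{GL}.

Let $z=e^{i\theta}$ lie on the unit circle $\TT$, and write $\wt f(z)=f(1/z)$. Let
\[
\mu=C_cS_aS_b+S_cC_aC_b,\qquad \nu=\sqrt{\mu^2-S_c^2},
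\]
where $\nu$ is either non-negative or purely imaginary, and define the functions
\begin{gather*}
d=S_a+zS_b,\qquad \tau=C_aC_bC_c+S_aS_bS_c-S_c\cos\theta,\\
F=C_c-\mu\cos\theta+i\nu\sin\theta .
\end{gather*}
We have $\tau>0$, since $C_aC_b\ge1+|S_aS_b|$ and $C_c>|S_c|$. By \eqref{eq:UU},
\begin{equation}\label{eq:kappa}
C_c-\mu=\frac{U_0U_1}{4\al\be\g},\qquad C_c+\mu=\frac{U_2U_3}{4\al\be\g},\qquad \kappa=C_c^2-\mu^2 .
\end{equation}

\begin{lemma}\label{lem:wind}
We have $F\wt F=\tau^2-|d|^2\ge0$ on $\TT$. If $\kappa\ne0$, then $F$ has no zero on $\TT$, and its winding number is $0$ when $\kappa>0$ and $\pm1$ when $\kappa<0$.
\end{lemma}

\begin{proof}
Both $F\wt F$ and $\tau^2-|d|^2$ equal $1+\mu^2-2\mu C_c\cos\theta+S_c^2\cos^2\theta$. If $\nu^2\le0$, then $\kappa=1-\nu^2>0$, and $F$ is real with $F\ge C_c-|S_c|>0$. If $\nu>0$, then $\wt F=\overline F$, and $F$ traces an ellipse with centre $C_c$ and horizontal semi-axis $|\mu|$. The claims follow by \eqref{eq:kappa}.
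\end{proof}

We may therefore define
\[
\om=\sqrt{F\wt F},\qquad \vp=\frac F\om,\qquad \la=\frac{d/z}{\tau+\om}.
\]
Note that $\wt\vp=\vp^{-1}$ and $\wt\la=\overline\la$. Since $P=2\tau-2\re(wd/z)$ on $\TT^2$,
\begin{equation}\label{eq:P}
P(z,w)=(\tau+\om)|1-\la w|^2,\qquad |\la|=\sqrt{\frac{\tau-\om}{\tau+\om}}\le e^{-\om/\tau}.
\end{equation}
In particular, $P>0$ on $\TT^2$ when $\kappa\ne0$, in agreement with \cite[Prop.\ 3.3]{GL}.

\begin{lemma}\label{lem:crit}
If $U_0=0$, then $\mu=C_c$, $\nu=1$, $\om\ge|z-1|$, $\la(1)=1$, and $D(1,1)$ has rank one. Uniformly for parameters in some neighbourhood of such a point,
\begin{equation}\label{eq:inv}
D(z,w)^{-1}=O\bigl((|z-1|+|w-1|)^{-1}\bigr),\qquad (z,w)\in\TT^2\setminus\{(1,1)\}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:kappa}, $\mu=C_c$, whence $\nu=1$ and
\begin{equation}\label{eq:Fcrit}
F=2\sin\tfrac12\theta\,\bigl(C_c\sin\tfrac12\theta+i\cos\tfrac12\theta\bigr).
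\end{equation}
This gives the bound on $\om$. By \eqref{eq:angles}, $S_s=\cot\vt_s$ and $C_s=1/\sin\vt_s$. Thus $d(1)=\sin\vt_c/(\sin\vt_a\sin\vt_b)>0$, so that $\tau(1)=d(1)$ and $\la(1)=1$. Also, $D(1,1)$ is a positive multiple of the matrix $(\sin\vt_s\sin\vt_{s'})_{s,s'}$.

For all parameters, we have on $\TT^2$ that
\[
P=\frac{U_0^2}{2\al\be\g}+S_c|z-1|^2+S_b|w-1|^2+S_a|z-w|^2 .
\]
The last three terms are a Hermitian form in $(z-1,w-1)$. When $U_0=0$, it has positive diagonal and determinant $S_aS_b+S_bS_c+S_cS_a=1$. For nearby parameters, $P$ is therefore at least a positive constant times $(|U_0|+|z-1|+|w-1|)^2$. The adjugate of $D(z,w)$ vanishes when $U_0=0$ and $z=w=1$, and so is $O(|U_0|+|z-1|+|w-1|)$. This proves \eqref{eq:inv}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Outline of proof}

The limit $G=\lim_nG_n$ is constructed in Section \ref{ssec:lim}. Its square is written in Section \ref{ssec:det} as the determinant of an operator on $L^2(\TT)$, which is factorized in Section \ref{ssec:fac}. The two vertices enter through a scalar function $\Psi$. Away from criticality, $\Psi$ is exponentially small, and parts (b) and (c) follow in Section \ref{ssec:bc}. For part (d), we compare $\Psi$ in Section \ref{ssec:d} with a function whose determinant is known exactly.

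We use the standard properties of Fredholm determinants \cite[Chap.\ 3]{Sim}. Among them are the identity $\det(I+XY)=\det(I+YX)$, and the fact that $\det(I+X)$ is Lipschitz in $X$ on sets bounded in the trace norm $\|\cdot\|_1$. A product of two involutions is conjugate to its inverse, and so
\begin{equation}\label{eq:invol}
\det(XY)=\pm1\quad\text{if $X^2=Y^2=I$ and $XY-I$ is of trace class}.
\end{equation}
The letter $q$ denotes a positive constant whose value may change from line to line.

\subsection{The limit as $n\to\oo$, and proof of Theorem \ref{main}(a)}\label{ssec:lim}

Let $D^{-1}$ be the translation-invariant matrix whose entries are the Fourier coefficients of $D(z,w)^{-1}$. By \eqref{eq:inv} and dominated convergence, these exist and are continuous on the parameter set \eqref{eq:standing}. Let $\ell$ be a self-avoiding path from $u$ to $v$, and let $D_\ell$ be obtained from $D$ by replacing $S_g$ by $-S_g$ for $g\in\ell$.

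\begin{proposition}\label{prop:lim}
The limit $G(u,v)=\lim_nG_n(u,v)\ge0$ exists, and
\[
G(u,v)^2=\det\bigl(I+(D_\ell-D)D^{-1}\bigr).
\]
In particular, $G(u,v)$ is continuous on the parameter set \eqref{eq:standing}.
\end{proposition}

\begin{proof}
Let $x$ denote the given weights, and let $y$ be positive weights that agree with $x$ off $\ell$. The resulting change $\Delta$ in $D$ has a bounded number of non-zero entries. By adding $\ell$ modulo $2$, we find that
\begin{equation}\label{eq:flip}
G_n(u,v)=\Bigl(\prod_{g\in\ell}x_g\Bigr)\frac{Z_n(y)}{Z_n(x)}\qquad\text{if $y_g=x_g^{-1}$ for $g\in\ell$},
\end{equation}
and for this choice of $y$ we have $\Delta=D_\ell-D$.

Call $\de$ \emph{regular} unless $U_0=0$ and $\de=(+,+)$. For regular $\de$, the entries of $(D^\de)^{-1}$ are Riemann sums over the points with $z^n=\de_11$, $w^n=\de_21$, and they converge to those of $D^{-1}$. Indeed, in the critical case, the points within distance $\eta$ of $(1,1)$ contribute $O(\eta)$ by \eqref{eq:inv}. By Proposition \ref{prop:pf}, the polynomials $p_n^\de(y)=Z^\de(y)/Z^\de(x)$ satisfy
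\begin{equation}\label{eq:psq}
p_n^\de(y)^2\to\Bigl(\prod_{g\in\ell}\frac{y_g}{x_g}\Bigr)\det(I+\Delta D^{-1}).
\end{equation}
They have bounded degree and are pointwise bounded, so their coefficients are bounded. Any two subsequential limits have the same square, and equal $1$ at $x$. Hence $p_n^\de$ converges to a polynomial $p$ that does not depend on $\de$.

If $U_0=0$, then $Z^{++}(x)=0$, and we claim that
\begin{equation}\label{eq:sing}
Z^{++}(y)=O(n^{-1})Z_n(x).
\end{equation}
(A similar step occurs for isoradial ferromagnets in \cite{BdT}.) Identify the corners of $\bv_{j,k}$ and $\wv_{j,k}$ by type. Let $\Pi$ be the orthogonal projection onto the two-dimensional space of constant functions with values in $\ker D(1,1)$, and let $\widehat D=D^{++}+\Pi$. Since $D(1,1)$ is real and symmetric, $\widehat D$ is invertible and $\widehat D^{-1}\Pi=\Pi\widehat D^{-1}=\Pi$. The entries of $\widehat D^{-1}$ are bounded, by \eqref{eq:inv}.

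Write $\Pi=HH^{\mathsf T}$, where $H$ has two orthonormal columns with entries $O(n^{-1})$. Write $\Delta=\Delta_1\Delta_2^{\mathsf T}$, where the $\Delta_i$ have a fixed number of fixed, finitely supported columns. Then
\[
\frac{\det(D^{++}+\Delta)}{\det\widehat D}=\det(I-\Pi+\widehat D^{-1}\Delta)
=\det\begin{pmatrix}0&H^{\mathsf T}\Delta_1\\-\Delta_2^{\mathsf T}H&I+\Delta_2^{\mathsf T}\widehat D^{-1}\Delta_1\end{pmatrix}.
\]
This is $O(n^{-4})$, since the zero block is $2\times2$ and the off-diagonal blocks are $O(n^{-1})$. Next, by \eqref{eq:P} and the identity $\prod_{w^n=1,\,w\ne1}|1-w|=n$,
\[
\frac{\det\widehat D}{\det D^{+-}}=O(n^2)\prod_{z^n=1,\ z\ne1}\left|\frac{1-\la(z)^n}{1+\la(z)^n}\right|^2=O(n^2),
\]
because $|\la(e^{2\pi ik/n})|^n\le e^{-q|k|}$ for $|k|\le n/2$. Thus $Z^{++}(y)^2=O(n^{-2})Z^{+-}(x)^2$, which implies \eqref{eq:sing}.

The numbers $Z^\de(x)/(2Z_n(x))$, for regular $\de$, are bounded and have sum $1$. It follows that $Z_n(y)/Z_n(x)\to p(y)$, and we conclude by \eqref{eq:flip} and \eqref{eq:psq}.
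\end{proof}

\subsection{The order parameter as a determinant on the circle}\label{ssec:det}

Turn the lattice so that the $c$-edges are vertical, with their black ends uppermost, and regard $j$ as increasing to the right. We say that the $c$-edge $\langle\wv_{j,k-1},\bv_{j,k}\rangle$ and both of its ends have \emph{position} $(j,k)$. \emph{Face} $(j,k)$ is the face between the $c$-edges in positions $(j-1,k)$ and $(j,k)$, and these faces, for fixed $k$, form \emph{strip} $k$. Suppose that $u$ has position $(0,0)$, and that $v$ has position $(m,h)$ with $h\ge1$. Let $\iota_u$ be $1$ if $u$ is white and $0$ if it is black, and similarly for $v$.

Identify $(f_j)\in\ell^2(\ZZ)$ with $\sum_jf_jz^{-j}\in L^2(\TT)$, and identify functions on $\TT$ with multiplication operators. Let $\Si z^k=z^k$ for $k\ge0$, and $\Si z^k=-z^k$ for $k<0$. Then $\Si_m=z^{-m}\Si z^m$ changes the sign of $f_j$ exactly when $j>m$. On considering each power of $z$ separately, we see that
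\begin{equation}\label{eq:comm}
\|\Si f-f\Si\|_1\le2\sum_k|k\hat f_k|\qquad\text{for } f=\sum_k\hat f_kz^k .
\end{equation}
Define
\[
A=\tfrac12(\Si+\vp\Si\vp^{-1}),\qquad B=\tfrac12(\Si-\vp\Si\vp^{-1}),\qquad
\Theta(\Psi)=\Psi\bigl(A\Psi^{-1}A+B\wt\Psi B\bigr).
\]

Call the parameters \emph{generic} if $\nu\ne0$ and $|S_a|\ne|S_b|$. The second condition ensures that $d$ and $\la$ do not vanish on $\TT$. Generic points are dense in $(0,\oo)^3$. They are also dense in $\{U_0=0\}$, where the only condition is $\al\ne\be$.

\begin{proposition}\label{prop:det}
For generic parameters, let
\begin{equation}\label{eq:Psi}
\rho=\frac{\mu C_c-S_c^2\cos\theta-S_c\om}{\nu},\qquad \Psi=z^{-m}\la^h\rho^{\iota_u-\iota_v}.
\end{equation}
Then $\rho^{-1}$ is obtained from $\rho$ by changing the sign of $\om$, the operator $\Theta(\Psi)-I$ is of trace class, and $G(u,v)^2=|\det\Theta(\Psi)|$.
\end{proposition}

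The proof uses an elementary case of the identity between Evans functions and Fredholm determinants; see \cite{GLM} for the general theory.

\begin{lemma}\label{lem:evans}
Let $T$ be an invertible operator on a Hilbert space $\sH$. Let $Q$ be a bounded projection commuting with $T$, such that $T^{-k}Q$ and $T^k(I-Q)$ decay exponentially in norm as $k\to\oo$. Let $V_k=T'_k-T$ have finite rank, and vanish unless $0\le k<N$. Define $(\nabla\psi)_k=\psi_{k+1}-T\psi_k$ and $(\nabla'\psi)_k=\psi_{k+1}-T'_k\psi_k$ on $\ell^2(\ZZ;\sH)$. Then
\[
\det(\nabla'\nabla^{-1})=\det\bigl(I+Q(T^{-N}T'_{N-1}\cdots T'_0-I)\bigr).
\]
\end{lemma}

\begin{proof}
The $(k,l)$ block of $\nabla^{-1}$ is $T^{k-l-1}(1_{k>l}-Q)$. On the indices $0\le k,l<N$, this is $Y-Y_1QY_2$, where $Y$ is strictly lower triangular, $(Y_1f)_k=T^kf$, and $Y_2\psi=\sum_lT^{-l-1}\psi_l$. Let $V=\diag(V_k)$. Since $\det(I-VY)=1$,
\[
\det(\nabla'\nabla^{-1})=\det(I-VY+VY_1QY_2)=\det\bigl(I+QY_2V(I-YV)^{-1}Y_1\bigr).
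\]
The solution of $\psi=Y_1f+YV\psi$ is $\psi_k=T'_{k-1}\cdots T'_0f$. With $\psi_N$ given by the same formula, $Y_2V\psi=\sum_lT^{-l-1}(\psi_{l+1}-T\psi_l)=T^{-N}\psi_N-f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:det}]
\emph{Step 1: transfer matrices.} Face $(j,k)$ contains two black corners not of type $c$, namely the $b$-corner of $\bv_{j-1,k}$ and the $a$-corner of $\bv_{j,k}$. Likewise it contains the $a$-corner of $\wv_{j-1,k-1}$ and the $b$-corner of $\wv_{j,k-1}$. With the pairs in these orders, a function on the black pairs of a strip, or on its white pairs, is an element of $\sH=L^2(\TT)^2$.

We take the Schur complement in \eqref{eq:D} of the entry $d$. That is, we put $(\psi_1,\psi_2)=(\chi_b,z\chi_a)$, solve the last row for $\chi_c=-(C_a\psi_1+C_b\psi_2)/d$, and substitute into the first row and into $z$ times the second row. The result is $(wT_2^{-1}-T_1)\psi$, where
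\[
T_1=\frac zd\,(C_aC_b+\X-S_aS_b\X_\theta),\qquad T_2^{\pm1}=C_c\mp S_c\X_\theta,
\]
and
\[
\X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad \Y=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad
\X_\theta=\X\cos\theta+\Y\sin\theta=\begin{pmatrix}0&z^{-1}\\z&0\end{pmatrix}.
\]
The operator $T_1$ comes from a zigzag row of $a$- and $b$-edges, and maps the black pairs of one strip to the white pairs of the next. The operator $T_2$ comes from the $c$-edges of a strip, and maps its white pairs to its black pairs. The Schur complement is thus $T_2^{-1}\nabla$, with $\nabla$ formed from $T=T_2T_1$.

\emph{Step 2: diagonalization.} On multiplying out,
\[
(d/z)T=\tau+(C_c-\mu\cos\theta)\X-\sin\theta\,\Y(\mu+S_c\X).
\]
Choose a complex number $y$ such that $L=e^{y\X}$ satisfies $L^{-2}=(\mu+S_c\X)/\nu$. (An analogous conjugation is used by Iorgov and Lisovyy \cite{IL}.) Since $\Y L=L^{-1}\Y$,
\[
L^{-1}TL=\frac zd(\tau+\mathsf F),\qquad
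L^{-1}T_2L^{-1}=\frac{\mu C_c-S_c^2\cos\theta+S_c\mathsf F}{\nu},\qquad
\mathsf F=\begin{pmatrix}0&F\\ \wt F&0\end{pmatrix}.
\]
The columns of $\Phi=\left(\begin{smallmatrix}1&1\\ \vp^{-1}&-\vp^{-1}\end{smallmatrix}\right)$ are eigenvectors of $\mathsf F$, with eigenvalues $\om$ and $-\om$. Put $\Phi_\bullet=L\Phi$ and $\Phi_\circ=L^{-1}\Phi$. As $\det T_2=\det L=1$, we obtain the statement about $\rho^{-1}$, and
\begin{equation}\label{eq:diag}
\Phi_\bullet^{-1}T\Phi_\bullet=\diag(\la^{-1},\wt\la),\qquad \Phi_\bullet^{-1}T_2\Phi_\circ=\diag(\rho^{-1},\rho).
\end{equation}
The constant matrix $L$ commutes with $\Si$, and therefore
\begin{equation}\label{eq:AB}
\Phi_\bullet^{-1}\Si\Phi_\bullet=\Phi_\circ^{-1}\Si\Phi_\circ=\Phi^{-1}\Si\Phi=\begin{pmatrix}A&B\\B&A\end{pmatrix}.
\end{equation}
Write $\Phi_u$ for $\Phi_\bullet$ or $\Phi_\circ$ according as $u$ is black or white, and $Q_u=\Phi_u\diag(1,0)\Phi_u^{-1}$.

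\emph{Step 3: the effect of the path.} Assume that $\kappa\ne0$, so that $D$ is invertible on $\ell^2$. Take $\ell$ in the closed slab between the horizontal lines through $u$ and $v$. Give a face that meets the interior of the slab the sign $+1$ or $-1$, according as it lies to the left or right of $\ell$. Let $\vs_k$ be multiplication by these signs in strip $k$, so that $\vs_0=\Si$ and $\vs_h=\Si_m$. An edge of the slab lies in $\ell$ if and only if its two faces have opposite signs. Thus the contribution of such an edge to $D_\ell$ is found from its contribution to $D$ by multiplying each row and column by the sign of the corresponding face.

It follows that Step 1 applies to $D_\ell$ with the following changes, made only for rows of edges within the slab. The zigzag row above strip $k$ gives $\vs_{k+1}T_1\vs_k$ instead of $T_1$, and its block $d$ is multiplied on each side by a diagonal matrix of signs. The $c$-edges of strip $k$ give $\vs_kT_2\vs_k$ instead of $T_2$. Let $T'_k$ and $\nabla'$ be the resulting versions of $T$ and $\nabla$.

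In the Schur factorizations of $D_\ell$ and $D$, corresponding factors differ by operators of finite rank. The unipotent factors contribute $1$ to $\det(D_\ell D^{-1})$, and the factors $d$ and $T_2^{-1}$ contribute $\pm1$ by \eqref{eq:invol}. By Proposition \ref{prop:lim}, $G(u,v)^2=|\det(\nabla'\nabla^{-1})|$.

Let $\sT=T_2^{-\iota_v}T^hT_2^{\iota_u}$ be the product of the unmodified transfer matrices across the slab. In the modified product the intermediate signs cancel, so that
\[
T'_{h-1}\cdots T'_{-1}=T_2^{\iota_v}\,(\Si_m\sT\Si)\,T_2^{-\iota_u}T .
\]
Since $\sup|\la|<1$, we may apply Lemma \ref{lem:evans}, with indices shifted by one and $Q=\Phi_\bullet\diag(1,0)\Phi_\bullet^{-1}$. By \eqref{eq:diag}, conjugation by $T_2^{-\iota_u}T$ takes $Q$ to $Q_u$. Hence
\begin{equation}\label{eq:Gam}
G(u,v)^2=\bigl|\det\bigl(I+Q_u(\Gamma-I)\bigr)\bigr|,\qquad \Gamma=\sT^{-1}\Si_m\sT\Si .
\end{equation}

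\emph{Step 4: conclusion.} Near a generic point with $U_0=0$, the operator $\Gamma-I$ is continuous in trace norm, by \eqref{eq:comm}. In addition, $|\vp|=1$ there, and $\vp(z)$ is continuous in the parameters for $z\ne1$. Thus $Q_u$ is bounded and strongly continuous, and $Q_u(\Gamma-I)$ is continuous in trace norm. Since $G(u,v)$ is continuous, \eqref{eq:Gam} holds at such points also.

By \eqref{eq:diag}, $\Phi_v^{-1}z^m\sT\Phi_u=\diag(\Psi^{-1},\wt\Psi)$. By \eqref{eq:AB}, the upper left entry of $\Phi_u^{-1}\Gamma\Phi_u$ is $\Theta(\Psi)$, and the claim follows from \eqref{eq:Gam}.
\end{proof}

\subsection{Factorization of the determinant}\label{ssec:fac}

Since $A\pm B$ are involutions, we have $A^2+B^2=I$ and $AB=-BA$. Let $Jf=z^{-1}\vp\wt f$. Then $J^2=I$, $J\Psi J=\wt\Psi$, and $J\Si J=-\vp\Si\vp^{-1}$. Hence $J$ anticommutes with $A$ and commutes with $B$. With $W=BJ$, it follows that
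\begin{equation}\label{eq:AW}
AW=WA,\qquad A^2+W^2=I,\qquad B\wt\Psi B=W\Psi W .
\end{equation}
Let $R_\pm=W^2\pm iAW$. If $\kappa\ne0$, then $\vp$ is smooth, and $B$, $W$, $R_\pm$ are of trace class by \eqref{eq:comm}. If $U_0=0$, these operators are described using the variable $t\in\RR$ given by
\begin{equation}\label{eq:t}
\cot\tfrac12\theta=C_c\sinh t,\qquad 0<\theta<2\pi .
\end{equation}

\begin{lemma}\label{lem:conv}
Let $U_0=0$. There is a unitary map $L^2(\TT)\to L^2(\RR)$ that transforms multiplication operators according to \eqref{eq:t}, and takes $A$ and $W$ to the convolution operators with Fourier multipliers $-\tanh\pi\xi$ and $\sech\pi\xi$, respectively.
\end{lemma}

\begin{proof}
By \eqref{eq:Fcrit}, $\vp=(1+i\sinh t)/\cosh t$, and this has the square root
\[
\vp^{1/2}=\frac{\cosh\frac12t+i\sinh\frac12t}{\sqrt{\cosh t}} .
\]
We use the map $f\mapsto|d\theta/dt|^{1/2}e^{i\theta/2}\vp^{-1/2}f$. The operator $e^{i\theta/2}\Si e^{-i\theta/2}$ has the principal-value kernel $i/(2\pi\sin\frac12(\theta-\theta'))$ with respect to $d\theta'$. Since $|d\theta/dt|=2C_c\sin^2\frac12\theta\,\cosh t$, the change of variable turns this into
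\[
\frac{i\sqrt{\cosh t\cosh t'}}{\pi(\sinh t'-\sinh t)}=\frac{i\sqrt{\cosh t\cosh t'}}{2\pi\cosh\frac12(t+t')\sinh\frac12(t'-t)} .
\]
Moreover,
\[
\vp^{\mp1/2}(t)\,\vp^{\pm1/2}(t')\sqrt{\cosh t\cosh t'}=\cosh\tfrac12(t+t')\pm i\sinh\tfrac12(t'-t).
\]
The images of $A\pm B$ therefore have kernels
\[
\frac{i}{2\pi\sinh\frac12(t'-t)}\mp\frac1{2\pi\cosh\frac12(t+t')} .
\]
The image of $J$ is $f(t)\mapsto-f(-t)$. Thus $A$ and $W$ become convolution with $-i/(2\pi\sinh\frac12t)$ and $1/(2\pi\cosh\frac12t)$, whose Fourier transforms are as stated.
\end{proof}

Let $R$ be the convolution operator on $L^2(\RR)$ with kernel and multiplier
\[
R(t)=\frac{t}{\pi^2\sinh t},\qquad \widehat R(\xi)=\int R(t)e^{-i\xi t}\,dt=\frac1{1+\cosh\pi\xi}.
\]
The squared Hilbert--Schmidt norm of $|f|^{1/2}R^{1/2}$ is $R(0)\int|f|$. Hence
\begin{equation}\label{eq:R}
0\le R\le\tfrac12I,\qquad \|R^{1/2}fR^{1/2}\|_1\le\pi^{-2}\int|f|\,dt .
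\end{equation}
When $1-\Psi$ is bounded and integrable on $\RR$, we may define
\[
\sF(\Psi)=\det\bigl(I-R^{1/2}(1-\Psi)R^{1/2}\bigr).
\]
The next proposition was suggested by the determinant formulae for Ising correlations in the massive scaling limit, for which see \cite{BB}.

\begin{proposition}\label{prop:fac}
Let $\Psi$ be a Lipschitz function on $\TT$ without zeros, such that $\Theta(\Psi)-I$ is of trace class. Let $X_+=I-R_+(1-\Psi)$ and $X_-=I-(1-\Psi)R_-$.
\begin{enumerate}
\item[(a)] If $\kappa\ne0$, then $|\det\Theta(\Psi)|=|\det X_+\det X_-|$.
\item[(b)] If $U_0=0$, $\Psi(1)=1$, and $\wt\Psi=\overline\Psi$, then $|\det\Theta(\Psi)|=|\sF(\Psi)|^2$, where on the right $\Psi$ is viewed as a function of $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
The operators $X_\pm-I$ are of trace class. This is clear in case (a). In case (b), we use the fact that the product of a multiplication operator and a Fourier multiplier is of trace class if both functions are bounded and decay exponentially \cite[Thm 4.5]{Sim}.

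Let $\Om=A+iW$. By \eqref{eq:AW}, $\Om^{-1}=A-iW$ and
\[
A\Psi^{-1}A+B\wt\Psi B=(A+iW\Psi)\Psi^{-1}(A-i\Psi W)=\Om X_+\Psi^{-1}X_-\Om^{-1}.
\]
With $\Xi=\Psi\Om\Psi^{-1}\Om^{-1}$, we deduce that
\[
\Theta(\Psi)=\bigl[(\Psi\Om)X_+(\Psi\Om)^{-1}\bigr]\,\Xi\,\bigl[\Om X_-\Om^{-1}\bigr].
\]
Therefore $\Xi-I$ is of trace class, and $\det\Theta(\Psi)=\det X_+\det\Xi\det X_-$.

(a) The difference $\Om-\Si=iW-B$ is of trace class, so that $\Om=\Si\Om_0$ with $\Om_0-I$ of trace class. The factors $\Om_0$ and $\Om_0^{-1}$ make reciprocal contributions to $\det\Xi$. Thus $\det\Xi=\det(\Psi\Si\Psi^{-1}\Si)=\pm1$, by \eqref{eq:invol}.

(b) By Lemma \ref{lem:conv}, $\Om$ is unitary. Also, $J\Om J=-\Om^{-1}$ and $J\overline\Psi J=\Psi$. Hence $J\Xi^*J=\Om^{-1}\Psi^{-1}\Om\Psi$, which is conjugate to $\Xi^{-1}$. It follows that $|\det\Xi|=1$.

The multiplier of $R_\pm$ is $(1\pm i\sinh\pi\xi)^{-1}=\widehat R(\xi\pm\frac12i)$, and so its kernel is $e^{\pm(t-t')/2}R(t-t')$. The determinants of $X_\pm$ are given by their Fredholm series, since the kernels are continuous and of trace class. The factors $e^{\pm(t-t')/2}$ cancel from each minor in these series. Therefore $\det X_\pm=\det(I-R(1-\Psi))=\sF(\Psi)$.
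\end{proof}

\subsection{Proofs of Theorem \ref{main}(b, c)}\label{ssec:bc}

Rotation through $2\pi/3$ preserves $\HH_n$ and permutes the types cyclically, and the assertions of the theorem respect this symmetry. After such a rotation, and an interchange of $u$ and $v$ if necessary, we may assume here and in Section \ref{ssec:d} that
\begin{equation}\label{eq:cone}
h\ge q|u-v|,\qquad m=O(h),
\end{equation}
and that $h$ is large.

Let the parameters be generic, and lie in a compact subset of $\{\kappa\ne0\}$. The following estimates are uniform on this subset, on which $\om$ is bounded away from $0$. By differentiating $\vp^2=F/\wt F$, we find that
\[
\frac{d\vp}{d\theta}=i\nu\,\vp\,\frac{C_c\cos\theta-\mu}{\om^2}.
\]
The first three derivatives of $\vp$ are thus $O(|\nu|)$. By \eqref{eq:comm}, $\|B\|_1=O(|\nu|)$, whence $\|R_\pm\|_1=O(|\nu|)$. By \eqref{eq:P} and \eqref{eq:Psi}, $\sup|\Psi|=O(|\nu|^{-1}e^{-qh})$. Therefore $\|X_\pm-(I-R_\pm)\|_1=O(e^{-qh})$. By \eqref{eq:AW},
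\[
(I-R_+)(I-R_-)=(A^2-iAW)(A^2+iAW)=A^2 .
\]
Propositions \ref{prop:det} and \ref{prop:fac}(a) now yield
\begin{equation}\label{eq:A2}
G(u,v)^2=|\det A^2|+O(e^{-qh}).
\end{equation}

It remains to compute $\det A^2$. Let $\Pi_\pm=\frac12(I\pm\Si)$, and let $\mathsf T(f)$ be the Toeplitz operator $\Pi_+f\Pi_+$ on the range of $\Pi_+$. We have
\[
A\vp=\Pi_+\vp\Pi_+-\Pi_-\vp\Pi_-,\qquad \vp^{-1}A=\Pi_+\vp^{-1}\Pi_+-\Pi_-\vp^{-1}\Pi_- .
\]
The map $f\mapsto z^{-1}\wt f$ interchanges $\Pi_+$ with $\Pi_-$, and $\vp$ with $\vp^{-1}$. Hence $A^2$ is unitarily equivalent to
\[
\mathsf T(\vp)\mathsf T(\vp^{-1})\oplus\mathsf T(\vp^{-1})\mathsf T(\vp).
\]
We use two classical facts about a smooth function $f$ on $\TT$ without zeros; see \cite{BS,Wid}. First, the index of $\mathsf T(f)$ is minus the winding number of $f$. Secondly, if this number is $0$ and $\log f=\sum_kl_kz^k$, then $\det\mathsf T(f)\mathsf T(f^{-1})=\exp\sum_{k\ge1}kl_kl_{-k}$.

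If $\kappa<0$, then one of $\mathsf T(\vp^{\pm1})$ has a non-trivial kernel by Lemma \ref{lem:wind}, and so $\det A^2=0$.

If $\kappa>0$, then $F$ has winding number $0$, and we may write
\[
F=C_c-\tfrac12(\mu-\nu)z-\tfrac12(\mu+\nu)z^{-1}=F_0(1-a_1z)(1-a_2z^{-1}),\qquad |a_1|,|a_2|<1 .
\]
The coefficients of $\log\vp$ are $l_k=-l_{-k}=(a_2^k-a_1^k)/(2k)$ for $k\ge1$. Therefore,
\[
(\det A^2)^2=\exp\Bigl(-\sum_{k\ge1}\frac{(a_1^k-a_2^k)^2}k\Bigr)=\frac{(1-a_1^2)(1-a_2^2)}{(1-a_1a_2)^2}.
\]
Now $F_0^2(1-a_1^2)(1-a_2^2)=F(1)F(-1)=\kappa$. On comparing coefficients, $F_0(1+a_1a_2)=C_c$ and $4F_0^2a_1a_2=S_c^2$, whence $F_0^2(1-a_1a_2)^2=1$. Thus $|\det A^2|=\sqrt\kappa$.

We have shown that $G(u,v)^2=\sqrt{\max\{\kappa,0\}}+O(e^{-qh})$. The constants are locally uniform, and so this extends to non-generic parameters by the continuity of $G(u,v)$. Parts (b) and (c) follow from \eqref{eq:cone} and the fact that $G\ge0$. \qed

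\subsection{Proof of Theorem \ref{main}(d)}\label{ssec:d}

For an integer $N\ge1$ and $|\phi|<\pi$, let
\[
\Psi_{N,\phi}(t)=\tanh^{2N}\tfrac12(t-i\phi).
\]

\begin{lemma}\label{lem:ref}
The number $\sF(\Psi_{N,\phi})$ does not depend on $\phi$, and
\[
|\sF(\Psi_{N,\phi})|=\sA N^{-1/4}\bigl(1+O(N^{-2})\bigr).
\]
\end{lemma}

\begin{proof}
The map $\phi\mapsto1-\Psi_{N,\phi}\in L^1(\RR)$ is analytic on the complex strip $|\re\phi|<\pi$. By \eqref{eq:R}, so is $\sF(\Psi_{N,\phi})$. The latter is constant for imaginary $\phi$, since $R$ commutes with translations, and is therefore constant.

To evaluate it, take any parameters with $U_0=0$ and $\g=1$. Then $C_c=1$. By \eqref{eq:Fcrit} and \eqref{eq:t}, $\vp=ie^{-i\theta/2}$ and $z=(e^t+i)^2/(e^t-i)^2$, so that $z^{-N}=\Psi_{N,\pi/2}$. By \eqref{eq:AB}, $\Theta(z^{-N})$ is the upper left entry of $\Phi^{-1}\Si_N\Si\Phi$. We have $\Si_N\Si=I-2\Pi_N$, where $\Pi_N$ is the projection onto the span of $z^{-1},\dots,z^{-N}$. Hence $\det\Theta(z^{-N})$ is the determinant of the compression by $\Pi_N$ of
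\[
I-2\Phi\diag(1,0)\Phi^{-1}=-\begin{pmatrix}0&\vp\\ \overline\vp&0\end{pmatrix}.
\]
The $k$th Fourier coefficient of $\vp$ is $1/(\pi(k+\frac12))$. By Proposition \ref{prop:fac}(b) and Cauchy's determinant formula,
\[
|\sF(\Psi_{N,\pi/2})|=\det\left(\frac1{\pi(j-k+\frac12)}\right)_{j,k=1}^N=\Bigl(\frac2\pi\Bigr)^N\prod_{l=1}^{N-1}\Bigl(1-\frac1{4l^2}\Bigr)^{l-N}.
\]
This product is the critical diagonal correlation of the square-lattice Ising model, and it is known to equal $\sA N^{-1/4}(1+O(N^{-2}))$; see \cite[Chap.\ XI]{MW}.
\end{proof}

Let the parameters be generic with $U_0=0$, and let $\Psi$ be given by \eqref{eq:Psi}. By Lemma \ref{lem:crit}, $\rho$ is real and $\rho(1)=\la(1)=1$. Propositions \ref{prop:det} and \ref{prop:fac}(b) give the exact formula
\begin{equation}\label{eq:exact}
G(u,v)=|\sF(\Psi)| .
\end{equation}
The estimates that follow are uniform on compact subsets of $\{U_0=0\}$. Let
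\[
\Upsilon=i\bigl(m\sin\vt_c+he^{-i\vt_a}\sin\vt_b\bigr).
\]
For $(m,h)=(1,0)$, $(0,1)$, $(1,-1)$, the modulus of this expression is $\sin\vt_c$, $\sin\vt_b$, $\sin\vt_a$, respectively. These three periods are perpendicular to the edges of types $c$, $b$, $a$. Therefore $|\Upsilon|=\|u-v\|+O(1)$.

Let $N$ be the integer part of $|\Upsilon|$, let $\phi=\arg\Upsilon$, and write $\Psi_0=\Psi_{N,\phi}$. We have $\re\Upsilon=h\sin\vt_a\sin\vt_b$. By \eqref{eq:cone}, $N$ is of the same order as $h$, and $\cos\phi\ge q$.

We now compare $\Psi$ with $\Psi_0$. Each is replaced by its complex conjugate under $t\mapsto-t$, so we may take $t\ge0$. Put $\eta=e^{-t}\in(0,1]$. By \eqref{eq:t}, $\theta\in(0,\pi]$ is of the same order as $\eta$, and $\theta=4\eta\sin\vt_c+O(\eta^2)$. By \eqref{eq:P} and Lemma \ref{lem:crit}, $|\la|\le e^{-q\eta}$ and $\rho^{\pm1}=1+O(\eta)$. Since
\[
\Psi_0=\left(\frac{1-e^{i\phi}\eta}{1+e^{i\phi}\eta}\right)^{2N}
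\]
and $\cos\phi\ge q$, we have for large $N$ that
\begin{equation}\label{eq:decay}
|\Psi|,\ |\Psi_0|\le e^{-qN\eta},\qquad |1-\Psi_0|\le4N\eta .
\end{equation}
For small $\theta$, we have $\om=\theta+O(\theta^2)$ and $\tau=S_a+S_b+O(\theta^2)$, so that
\[
\log\la=-\frac{1+iS_a}{S_a+S_b}\,\theta+O(\theta^2)=-4i\eta\,e^{-i\vt_a}\sin\vt_b+O(\eta^2).
\]
Consequently, when $\eta$ is less than some constant, each of $\Psi$ and $\Psi_0$ has a logarithm of the form $-4\Upsilon\eta+O(\eta+N\eta^2)$. By \eqref{eq:decay} and the inequality $|e^y-e^{y'}|\le|y-y'|\max\{|e^y|,|e^{y'}|\}$,
\[
\Psi-\Psi_0=O\bigl((\eta+N\eta^2)e^{-qN\eta}\bigr).
\]
For the remaining values of $\eta$, this bound is immediate from \eqref{eq:decay}. On integrating with respect to $d\eta/\eta$,
\begin{equation}\label{eq:L1}
\int_\RR|\Psi-\Psi_0|\,dt=O(N^{-1}).
\end{equation}

By \eqref{eq:decay} again, $|1-\Psi_0|\le\min\{4N\eta,\,1+e^{-qN\eta}\}$, which is bounded away from $2$ uniformly in $N$ and $\eta$. Since $R$ has norm $\frac12$, the operator $X_0=I-R^{1/2}(1-\Psi_0)R^{1/2}$ has a uniformly bounded inverse. By \eqref{eq:R} and \eqref{eq:L1},
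\[
\frac{\sF(\Psi)}{\sF(\Psi_0)}=\det\bigl(I+X_0^{-1}R^{1/2}(\Psi-\Psi_0)R^{1/2}\bigr)=1+O(N^{-1}).
\]
Together with \eqref{eq:exact} and Lemma \ref{lem:ref}, this gives
\[
G(u,v)=\sA\|u-v\|^{-1/4}\bigl(1+O(|u-v|^{-1})\bigr).
\]
The constants are locally uniform, and both $G(u,v)$ and the norm are continuous on $\{U_0=0\}$. The estimate therefore holds at non-generic points also. An appeal to Lemma \ref{lem:vertex} completes the proof of Theorem \ref{main}. \qed

\end{document}
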